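\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\CC}{\mathcal C}
\newcommand{\CG}{\mathcal G}
\newcommand{\CH}{\mathcal H}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CP}{\mathcal P}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CU}{\mathcal U}
\newcommand{\CX}{\mathcal X}
\newcommand{\SL}{{\rm SL}(2,\R)}
\newcommand{\slr}{{\rm sl}(2,\R)}
\newcommand{\ri}{{\rm i}}
\newcommand{\om}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Almost reducibility and oscillatory growth: a short proof]{A short proof of almost reducibility and oscillatory growth of Sobolev norms}
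\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liang, Zhao and Zhou proved that the 1D quantum harmonic oscillator with a small analytic quasi-periodic quadratic perturbation is almost reducible, that $\CH^s$-norms are $o(t^s)$ in the non-reducible case, and that oscillating solutions come arbitrarily close to this bound. We give short proofs of all three theorems. Their Anosov--Katok construction is replaced by a Baire category argument that needs no quantitative estimate. The other two theorems follow from one KAM step, which is proved in full. The initial datum need only lie in $\CH^s$, instead of $\CH^{s+2}$, and a single perturbation makes all non-zero solutions oscillate.

\medskip
\noindent{\bf Keywords:} quantum harmonic oscillator; almost reducibility; growth of Sobolev norms; coboundaries; Baire category

\medskip
\noindent{\bf MSC 2020:} 35Q41, 37C60, 35Q40
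\end{abstract}

\maketitle

\section{Introduction and main results}

When a quantum Hamiltonian is quadratic in position and momentum, its evolution is determined by a linear ordinary differential equation. Liang, Zhao and Zhou \cite{LZZ} used this fact to study the equation
\begin{equation}\label{eq}
\ri\partial_t\psi=(\CJ+\CP(t))\psi,\qquad \psi(t)\in L^2(\R),
\end{equation}
in the following setting.
\begin{itemize}
\item $\CJ=D^2+X^2$, where $D=-\ri\partial_x$ and $X$ is multiplication by $x$.
\item The perturbation is
\begin{equation}\label{form}
\CP(t)=\tfrac12\left(p_{20}(\om t)X^2+p_{11}(\om t)(XD+DX)+p_{02}(\om t)D^2\right).
\end{equation}
Its coefficients are real functions on $\T^d=(\R/2\pi\Z)^d$ with bounded holomorphic extensions to the strip $|{\rm Im}\,z|<r$. The sum of their three supremum norms on the strip is denoted by $\|\CP\|_r$.
\item The frequency $\om\in\R^d$ is Diophantine with constants $\gamma>0$, $\tau>d-1$. We use only the following consequence of the condition imposed in \cite{LZZ}:
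\begin{equation}\label{dio}
|\la k,\om\ra|\geq\gamma|k|^{-\tau},\qquad k\in\Z^d\setminus\{0\}.
\end{equation}
\end{itemize}
For $s>0$, the Sobolev space $\CH^s$ is the domain of $\CJ^{s/2}$, with norm $\|u\|_{\CH^s}=\|\CJ^{s/2}u\|_{L^2}$.

This note proves the three theorems of \cite{LZZ}, with the same numbering. Besides elementary analysis, it relies on two standard facts, stated in Section \ref{sec_facts}: the existence of the metaplectic representation, and an equivalent form of the $\CH^s$-norm. No result of KAM theory is assumed.

\subsection{Almost reducibility}

We call Eq.~\eqref{eq} {\it reducible} if it is conjugated to an equation with constant quadratic Hamiltonian by the metaplectic quantization of $B(\om t)$, for some real-analytic map $B$ from $2\T^d=(\R/4\pi\Z)^d$ to $\SL$. For $d=1$ this always holds, by Floquet theory. For several frequencies, reducibility of quadratic perturbations was obtained for most values of a parameter in \cite{BGMR,LZZ21}.

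The theory of the underlying linear systems goes back to Dinaburg--Sinai \cite{DS}, and to Moser--P\"oschel \cite{MP}, who removed resonances by rotations far from the identity. Eliasson \cite{Eli} allowed infinitely many such rotations and thereby treated all small perturbations, at the cost of a possibly divergent sequence of conjugations. The first theorem is the quantum form of his result.

\begin{theorem}\label{thm1}
There is $\varepsilon_*=\varepsilon_*(\gamma,\tau,d,r)>0$ with the following property. If $\|\CP\|_r<\varepsilon_*$, then for each $j\geq1$ a time quasi-periodic $L^2$-unitary transformation $\psi=\CU_j(t)\psi_j$ turns Eq.~\eqref{eq} into
$$\ri\partial_t\psi_j=(\CL_j+\CP_{j+1}(t))\psi_j.$$
Both $\CL_j$ and $\CP_{j+1}$ have the form \eqref{form}. The coefficients of $\CL_j$ are constant. Those of $\CP_{j+1}$ are real-analytic and tend to $0$ uniformly on $\T^d$ as $j\to\infty$.
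\end{theorem}

\subsection{Growth of Sobolev norms}

For a reducible equation, the $\CH^s$-norm of a solution is bounded, grows like $t^s$, or grows exponentially \cite{LZZ21}. The next two theorems concern the remaining case. They have classical predecessors. Eliasson \cite{Eli} proved sublinear growth, and generic existence of unbounded solutions, for quasi-periodic Schr\"odinger equations. Karaliolios--Xu--Zhou \cite{KXZ} showed by a fibred Anosov--Katok construction that sublinear growth is optimal for cocycles. More recently, Liang--Zhao \cite{LZ} realized many prescribed growth rates with perturbations that decay in time instead of being quasi-periodic.

\begin{theorem}\label{thm2}
Suppose that $\|\CP\|_r<\varepsilon_*$ and that Eq.~\eqref{eq} is not reducible. Then, for every $s>0$ and every solution with $\psi(0)\in\CH^s$,
$$\lim_{t\to+\infty}t^{-s}\|\psi(t)\|_{\CH^s}=0.$$
\end{theorem}

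In \cite{LZZ}, non-reducibility is expressed by saying that $\{\CU_j(t)\}$ has no unitary limit uniformly in $t$. There, as here, this sequence is taken to be eventually constant when a reducing map $B$ exists. So the hypothesis of \cite{LZZ} implies the one above.

\begin{theorem}\label{thm3}
Let $d\geq2$ and $r,s,\varepsilon>0$. Let $f:(0,\infty)\to(0,\infty)$ satisfy $f(t)\to\infty$ and $f(t)=o(t^s)$ as $t\to\infty$. There is a perturbation \eqref{form} with $\|\CP\|_r<\varepsilon$ such that every solution of Eq.~\eqref{eq} with $\psi(0)\in\CH^s\setminus\{0\}$ satisfies
\begin{equation}\label{osc}
\limsup_{t\to+\infty}\frac{\|\psi(t)\|_{\CH^s}}{f(t)}=\infty,\qquad
\liminf_{t\to+\infty}\|\psi(t)\|_{\CH^s}<\infty.
\end{equation}
\end{theorem}

The versions of these two theorems in \cite{LZZ} require $\psi(0)\in\CH^{s+2}$, and the perturbation is chosen after $\psi(0)$. The condition $d\geq2$ is implicit there, since the construction uses the density of $\{\la k,\om\ra:k\in\Z^d\}$ in $\R$. It is also necessary (Remark \ref{rem_red}).

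\subsection{Ideas of proof}

The $\CH^s$-norm of a non-zero solution is comparable to $\|\Phi(t)\|^s$, where $\Phi$ is the classical flow. This was proved after \cite{LZZ} by Liang--Luo--Zhao \cite[Proposition 3.2]{LLZ} and Liang--Zhao \cite[Theorem 1.2]{LZ}. We reprove it in a few lines from the singular value decomposition, a familiar tool for metaplectic operators (see e.g.\ \cite{CNT}).

The shortest earlier route known to us combines this comparison with two arguments about $\Phi$: the Anosov--Katok construction of \cite{KXZ,LZZ}, and the quantitative almost reducibility of \cite{Eli,LYZZ}. We remove the first and shorten the second.

\smallskip
\noindent{\it Oscillation.} This is the main simplification. The construction in \cite{LZZ} tunes five sequences to $f$, proves convergence of the resulting perturbation, and estimates long products of matrices at specially chosen times. We work instead in the closure of the systems whose flow is $B(\om t)$, with $B$ a trigonometric polynomial. These flows are recurrent. A nilpotent matrix $N$ is a limit of elliptic matrices with frequencies $\la k,\om\ra$, so the same closure contains the systems with linearly growing flow $B(\om t)(I+tN)$. Both kinds of system are dense in it, and Baire's theorem produces a system that alternates between the two behaviours.

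The category form of the Anosov--Katok method \cite{AK} is due to Fathi--Herman \cite{FH}. Closures of coboundaries were used in this way by Glasner--Weiss \cite{GW} and Nerurkar \cite{Ner}, and G\'erard--Grellier \cite{GG} obtained generic oscillation of Sobolev norms for the Szeg\H{o} equation. What we add is the observation that the nilpotent systems in this closure give every sublinear rate, in a fixed analytic norm.

\smallskip
\noindent{\it Almost reducibility and the upper bound.} Here the mechanism is that of Moser--P\"oschel and Eliasson, and only its arrangement is ours. At a resonance of order at most $K$, we shrink the strip of analyticity to width $1/K$. The rotation then costs only a power of $K$, and one Newton step serves for both the resonant and the non-resonant case. All thresholds are powers of $K$. We do not diagonalize the constant part, remove all non-resonant terms beforehand, or use the rotation number. The bound $\|\Phi(t)\|=o(t)$ comes from comparing two exponents: after a resonance with small parameter $\eta$, the accumulated conjugation is $O(\eta^{-3})$, while the constant part is $O(\eta^7)$.

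\subsection{Notations}

\begin{enumerate}
\item For matrices, $\|\cdot\|$ is the operator norm, so $\|S^{-1}\|=\|S\|$ on $\SL$. We write $a\sim_s b$ if $a/b$ lies between positive constants depending only on $s$.

\item We put $\la k\ra=\la k,\om\ra$, $|k|=\sum_m|k_m|$ and $|{\rm Im}\,z|=\max_m|{\rm Im}\,z_m|$. Other choices of norm only change $\gamma$ and $r$.

\item We put
$$J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\CQ\begin{pmatrix}a_{11}&a_{02}\\-a_{20}&-a_{11}\end{pmatrix}
=\tfrac12\left(a_{20}X^2+a_{11}(XD+DX)+a_{02}D^2\right).$$
Thus $\CJ=\CQ(2J)$ and $\CP(t)=\CQ(P(\om t))$ for a map $P:\T^d\to\slr$. These maps form a Banach space $\CX_r$ with norm $\|P\|_r=\|\CP\|_r$.

\item For $A:\T^d\to\slr$, the {\it flow} $\Phi_A$ solves $\dot\Phi=A(\om t)\Phi$, $\Phi(0)=I$. For $B:2\T^d\to\SL$, let $A^B=B^{-1}AB-B^{-1}\partial_\om B$, where $\partial_\om=\sum_m\om_m\partial_{\theta_m}$. Then $(A^B)^Z=A^{BZ}$ and
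\begin{equation}\label{conj}
\Phi_A(t)=B(\om t)\,\Phi_{A^B}(t)\,B(0)^{-1}.
\end{equation}

\item For a matrix function $F(\theta)=\sum_k\widehat F(k)e^{\ri\la k,\theta\ra}$ on $2\T^d$, with $k\in\frac12\Z^d$, and for $\rho\geq0$, let
$$|F|_\rho=\sum_k\|\widehat F(k)\|e^{\rho|k|}.$$
This norm is submultiplicative, increases with $\rho$, and dominates $\sup_\theta\|F(\theta)\|$.
\end{enumerate}

\subsection{Plan of the paper}

Section \ref{sec_meta} passes from Eq.~\eqref{eq} to the classical flow. Section \ref{sec_lin} states and proves the two results needed about that flow, and Section \ref{sec_thm} deduces the theorems. The KAM step is proved in Appendix \ref{app}. It is not used for Theorem \ref{thm3}.

\section{Metaplectic representation and Sobolev norms}\label{sec_meta}

\subsection{Two standard facts}\label{sec_facts}

The first fact is the equivalence
\begin{equation}\label{norm}
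\|u\|_{\CH^s}\sim_s\|u\|_{L^2}+\||X|^su\|_{L^2}+\||D|^su\|_{L^2},\qquad s>0;
\end{equation}
see e.g.\ \cite{YZ}.

The second is the metaplectic representation \cite[Chapter 4]{Fol}, which in our normalization reads as follows. The connected double cover of $\SL$ has a strongly continuous unitary representation $\CM$ on $L^2(\R)$ such that
\begin{equation}\label{meta}
\CM(\exp tL)=e^{-\ri t\CQ(L)},\qquad L\in\slr.
\end{equation}
The Schwartz space is invariant and consists of smooth vectors. The two lifts of $S\in\SL$ give operators that differ by a sign. We write $\CM(S)$ for either one, and always lift continuous families continuously.

For a $C^1$ path $S(t)$ and a Schwartz function $u$, \eqref{meta} and the chain rule give
$$\ri\partial_t\CM(S)u=\CQ(\dot SS^{-1})\CM(S)u.$$
Hence the solutions of $\ri\partial_t\psi=\CQ(A(\om t))\psi$ are
\begin{equation}\label{propagator}
\psi(t)=\CM(\Phi_A(t))\psi(0),
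\end{equation}
where the lift starts at the identity. (For $L^2$ data, existence follows by density, and uniqueness by pairing with the Schwartz solutions.)

By \eqref{conj} and \eqref{propagator}, the unitary transformation $\CM(B(\om t))$ conjugates the equation with Hamiltonian $\CQ(A(\om t))$ to the one with Hamiltonian $\CQ(A^B(\om t))$. This transformation is quasi-periodic, because a lift of a $4\pi\Z^d$-periodic map on $\R^d$ to a double cover is $8\pi\Z^d$-periodic.

\subsection{Upper and lower bounds of Sobolev norms}

\begin{prop}[cf.\ \cite{LLZ}]\label{prop_norm}
For $s>0$ and $u\in\CH^s\setminus\{0\}$, there is $C=C(s,u)$ such that
$$C^{-1}\|S\|^s\leq\|\CM(S)u\|_{\CH^s}\leq C\|S\|^s,\qquad S\in\SL.$$
\end{prop}

\begin{proof}
Write $S=e^{\alpha J}\,{\rm diag}(\lambda,\lambda^{-1})\,e^{\beta J}$ with $\lambda=\|S\|\geq1$ and $\alpha,\beta\in[0,2\pi]$. By \eqref{meta}, up to sign, the diagonal factor acts by $v\mapsto\lambda^{-1/2}v(\cdot/\lambda)$, and $e^{\beta J}$ acts by $e^{-\ri\beta\CJ/2}$. The latter operators form a strongly continuous group of isometries of $\CH^s$. With $u_\beta=e^{-\ri\beta\CJ/2}u$, \eqref{norm} gives
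$$\|\CM(S)u\|_{\CH^s}\sim_s\|u\|_{L^2}+\lambda^s\||X|^su_\beta\|_{L^2}+\lambda^{-s}\||D|^su_\beta\|_{L^2}.$$
The upper bound follows from \eqref{norm} again. The lower bound holds because $\beta\mapsto\||X|^su_\beta\|_{L^2}$ is continuous and positive on $[0,2\pi]$.
\end{proof}

\section{Almost reducibility and oscillation for linear systems}\label{sec_lin}

\subsection{General scheme and oscillating examples}

\begin{prop}\label{prop_ar}
There is $\varepsilon_*=\varepsilon_*(\gamma,\tau,d,r)>0$ such that the following holds for $A=2J+P$ with $\|P\|_r<\varepsilon_*$.
\begin{enumerate}
\item There are $L_j\in\slr$ and real-analytic maps $B_j:2\T^d\to\SL$ and $F_j:\T^d\to\slr$ with $A^{B_j}=L_j+F_j$ and $|F_j|_0\to0$.
\item Either $A^B$ is constant for some real-analytic $B:2\T^d\to\SL$, or $\|\Phi_A(t)\|=o(t)$ as $t\to+\infty$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop_osc}
Let $d\geq2$ and $r,\varepsilon>0$, and let $h$ be a positive function with $h(t)=o(t)$ as $t\to\infty$. There is $A\in\CX_r$ with $\|A-2J\|_r<\varepsilon$ and
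\begin{equation}\label{osc_lin}
\limsup_{t\to+\infty}\frac{\|\Phi_A(t)\|}{h(t)}=\infty,\qquad \liminf_{t\to+\infty}\|\Phi_A(t)-I\|=0.
\end{equation}
\end{prop}

\subsection{Iteration -- Proof of Proposition \ref{prop_ar}}

We iterate the following lemma, proved in Appendix \ref{app}. Its two alternatives are the non-resonant and the resonant case.

\begin{lemma}\label{lem_step}
Let $K\geq K_*(\gamma,\tau)$ be large and put $\eta=K^{-\tau-1}$. Suppose that $L\in\slr$ and $F:\T^d\to\slr$ satisfy
$$\|L\|\leq3,\qquad |F|_\rho\leq\eta^{60}\quad\text{for some }\rho\geq K^{-2/3}.$$
Then there are $\rho_+\in[K^{-1},\rho]$, $Z:2\T^d\to\SL$, $L_+\in\slr$ and $F_+:\T^d\to\slr$ such that
$$(L+F)^Z=L_++F_+,\qquad |F_+|_{\rho_+}\leq\eta^{90},\qquad |Z|_{\rho_+}\leq\eta^{-1},$$
and one of the following holds:
\begin{itemize}
\item[(N)] $\rho_+=(1-K^{-1/4})\rho$, \ $|Z-I|_{\rho_+}\leq\eta$ \ and \ $\|L_+-L\|\leq\eta^7$;
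\item[(R)] $\det L>0$ \ and \ $\|L_+\|\leq\eta^7$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop_ar}]
Put $\rho_0=r/2$, $K_{j+1}=K_j^{3/2}$ and $\eta_j=K_j^{-\tau-1}$. Fix $K_0\geq K_*$ so large that $K_0^{-2/3}\leq\rho_0$ and $\eta_0\leq1/100$. Then $\eta_{j+1}=\eta_j^{3/2}\leq\eta_j/10$. Cauchy's estimate gives $\|\widehat P(k)\|\leq\|P\|_re^{-r|k|}$. So $|P|_{\rho_0}\leq\eta_0^{60}$ if we set
$$\varepsilon_*=\eta_0^{60}\Big(\sum_{k\in\Z^d}e^{-r|k|/2}\Big)^{-1}.$$

Start from $L_0=2J$ and $F_0=P$. At step $j\geq0$, apply Lemma \ref{lem_step} with $K=K_j$ to $(L_j,F_j,\rho_j)$, obtaining $Z_j$ and $(L_{j+1},F_{j+1},\rho_{j+1})$. The hypotheses persist, because
$$\eta_j^{90}=\eta_{j+1}^{60},\qquad K_j^{-1}=K_{j+1}^{-2/3},\qquad \|L_{j+1}\|\leq2+\sum_{l\leq j}\eta_l^7\leq3.$$
This proves (1), with $B_j=Z_0\cdots Z_{j-1}$. For (2) there are two cases.

\smallskip
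\noindent{\bf Case 1.} {\it All but finitely many steps are of type} (N). Since $\sum K_j^{-1/4}<\infty$, the widths $\rho_j$ decrease to some $\rho_\infty>0$. Since $\sum\eta_j<\infty$, the matrices $L_j$ converge, and $B_j$ converges in $|\cdot|_{\rho_\infty}$, hence in $C^1$. The limit $B$ is real-analytic and $A^B=\lim L_j$.

\smallskip
\noindent{\bf Case 2.} {\it Infinitely many steps are of type} (R). Let $i<j$ be two consecutive ones. We have $\eta_l=\eta_i^{(2/3)^{i-l}}$ and $\sum_{m\geq0}(2/3)^m=3$. Therefore
\begin{equation}\label{exponents}
|B_j|_0\leq\prod_{l\leq i}\eta_l^{-1}\prod_{i<l<j}(1+\eta_l)\leq2\eta_i^{-3},
\qquad
\|L_j\|\leq\sum_{i\leq l<j}\eta_l^7\leq2\eta_i^7.
\end{equation}
As step $j$ is of type (R), $\det L_j=\xi^2$ with $\xi>0$, and $e^{uL_j}=\cos(\xi u)I+\xi^{-1}\sin(\xi u)L_j$. Let $\eta_i^{-7}\leq t\leq\eta_j^{-7}$ and put $\Lambda=3\eta_i^7t\leq t$. Then
$$\|e^{uL_j}\|\leq1+u\|L_j\|\leq\Lambda,\qquad 0\leq u\leq t.$$
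Duhamel's formula and Gronwall's inequality give
$$\|\Phi_{L_j+F_j}(t)\|\leq\Lambda\exp(\Lambda t|F_j|_0)\leq\Lambda\exp(\eta_j^{60-14})\leq2\Lambda.$$
By \eqref{conj} and \eqref{exponents},
$$\|\Phi_A(t)\|\leq(2\eta_i^{-3})^2\cdot6\eta_i^7t=24\,\eta_i\,t,\qquad \eta_i^{-7}\leq t\leq\eta_j^{-7}.$$
These intervals cover a half-line and $\eta_i\to0$, so $\|\Phi_A(t)\|=o(t)$.
\end{proof}

\subsection{Baire argument -- Proof of Proposition \ref{prop_osc}}

Let $\CG$ be the group of trigonometric polynomials $B:\T^d\to\SL$ with $B(0)=I$. Consider the set of coboundaries
$$\CC=\{(\partial_\om B)B^{-1}:B\in\CG\}\subset\CX_r.$$
Its closure $\overline\CC$ in $\CX_r$ is a complete metric space. The only property of $\om$ needed here is that $\{\la k\ra:k\in\Z^d\}$ is dense in $\R$. This holds because $d\geq2$ and $\om_1/\om_2$ is irrational.

\begin{lemma}\label{lem_closure}
Let $B\in\CG$, and let $L\in\slr$ satisfy $\det L\geq0$. Then
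$$A_{B,L}:=(\partial_\om B)B^{-1}+BLB^{-1}$$
belongs to $\overline\CC$, and its flow is $B(\om t)e^{tL}$.
\end{lemma}

\begin{proof}
The formula for the flow follows by differentiation. Suppose first that $\det L=\la k\ra^2>0$ for some $k\in\Z^d$. Then
$$E(\theta):=\exp\Big(\frac{\la k,\theta\ra}{\la k\ra}L\Big)=\cos\la k,\theta\ra\,I+\frac{\sin\la k,\theta\ra}{\la k\ra}\,L$$
belongs to $\CG$ and satisfies $\partial_\om E=LE$. Hence $A_{B,L}=\partial_\om(BE)\,(BE)^{-1}\in\CC$.

By rescaling, such matrices $L$ are dense in the cone $\{\det L>0\}$, whose closure is $\{\det L\geq0\}$. Since $L\mapsto A_{B,L}$ is continuous from $\slr$ to $\CX_r$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_osc}]
For $n\geq1$, define
\begin{align*}
V_n&=\{A\in\overline\CC:\ \|\Phi_A(t)-I\|<1/n\ \text{ for some }t>n\},\\
W_n&=\{A\in\overline\CC:\ \|\Phi_A(t)\|>n\,h(t)\ \text{ for some }t>n\}.
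\end{align*}
These sets are open in $\overline\CC$, since $A\mapsto\Phi_A(t)$ is continuous for each fixed $t$.

The set $V_n$ is dense because it contains $\CC$. Indeed, the flow of $A_{B,0}$ is $B(\om t)$, and $\om t$ returns arbitrarily close to $0\in\T^d$ at arbitrarily large times.

To see that $W_n$ is dense, let $N=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, $B\in\CG$ and $\delta>0$. By Lemma \ref{lem_closure}, $A_{B,\delta N}$ lies in $\overline\CC$ and has flow $B(\om t)(I+\delta tN)$. The norm of this flow is at least $\delta t/|B|_0$. Since $h(t)=o(t)$, we get $A_{B,\delta N}\in W_n$. As $\delta\to0$, these systems tend to $A_{B,0}$, which is an arbitrary element of $\CC$.

By Baire's theorem, $\bigcap_n(V_n\cap W_n)$ is dense in $\overline\CC$, and all its elements satisfy \eqref{osc_lin}. Finally, $2J=A_{I,2J}\in\overline\CC$ by Lemma \ref{lem_closure}, so one of these elements is within $\varepsilon$ of $2J$.
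\end{proof}

\section{Growth of Sobolev norms -- Proof of Theorems \ref{thm1}--\ref{thm3}}\label{sec_thm}

The Hamiltonian of Eq.~\eqref{eq} is $\CQ(A(\om t))$ with $A=2J+P$. By \eqref{propagator} and Proposition \ref{prop_norm}, for each $\psi(0)\in\CH^s\setminus\{0\}$ there is $C$ such that
\begin{equation}\label{compare}
C^{-1}\|\Phi_A(t)\|^s\leq\|\psi(t)\|_{\CH^s}\leq C\|\Phi_A(t)\|^s,\qquad t\in\R.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $B_j$, $L_j$, $F_j$ from Proposition \ref{prop_ar}(1). If $A^B$ is constant for some real-analytic $B$, take instead $B_j=B$, $L_j=A^B$ and $F_j=0$ for all $j$. By Section \ref{sec_facts}, the theorem holds with
$$\CU_j(t)=\CM(B_j(\om t)),\qquad \CL_j=\CQ(L_j),\qquad \CP_{j+1}(t)=\CQ(F_j(\om t)).$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Non-reducibility excludes the first alternative of Proposition \ref{prop_ar}(2). So $\|\Phi_A(t)\|=o(t)$, and \eqref{compare} gives the claim.
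\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Apply Proposition \ref{prop_osc} with $h=f^{1/s}$, and put $P=A-2J$. Then \eqref{compare} turns \eqref{osc_lin} into \eqref{osc}.
\end{proof}

\begin{remark}\label{rem_red}
If $A^B=L$ is constant, then $\|\Phi_A(t)\|$ is comparable to $\|e^{tL}\|$, which is either bounded or tends to infinity. By \eqref{compare}, a reducible equation therefore never satisfies \eqref{osc}. In view of Floquet theory, Theorem \ref{thm3} cannot hold for $d=1$. It also follows that the equations given by Theorem \ref{thm3} are not reducible. For $\varepsilon\leq\varepsilon_*$ they fall under Theorem \ref{thm2}, whose bound is thus optimal.
\end{remark}

\appendix

\section{Proof of Lemma \ref{lem_step}}\label{app}

Below, $C$ denotes absolute constants, and $K$ is large in terms of $\gamma$ and $\tau$ only. In particular $K^{-1}\leq(1-K^{-1/4})\rho$, and \eqref{dio} gives
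\begin{equation}\label{gap}
|\la k\ra|\geq\gamma(2K)^{-\tau}\geq100\,\eta,\qquad k\in\Z^d,\quad 0<|k|\leq2K.
\end{equation}

\smallskip
\noindent{\bf Step 1.} {\it Removing a resonance.} Choose $\xi\in\R\cup\ri\R$ with $\xi^2=\det L$, so that $L^2=-\xi^2I$.

\begin{itemize}
\item (Non-resonant case) Suppose that $|\la n\ra-2\xi|\geq\eta^8$ for all $n\in\Z^d$ with $0<|n|\leq K$. Put
$$R=I,\qquad \tilde L=L,\qquad \tilde\xi=\xi,\qquad \tilde K=K,\qquad \rho_+=(1-K^{-1/4})\rho.$$

\item (Resonant case) Suppose that $|\la n\ra-2\xi|<\eta^8$ for some such $n$. By \eqref{gap}, $\xi$ is real and $|2\xi|\geq99\eta$. Thus $\det L>0$ and $\|L/\xi\|\leq(16\eta)^{-1}$. Put
$$R(\theta)=\exp\Big(\frac{\la n,\theta\ra}{2\xi}L\Big)=\cos\frac{\la n,\theta\ra}2\,I+\sin\frac{\la n,\theta\ra}2\,\frac L\xi,$$
and $\tilde\xi=\xi-\la n\ra/2$, $\tilde K=2K$, $\rho_+=K^{-1}$. Then $\tilde L:=L^R=\tilde\xi L/\xi$ is constant, and
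$$|2\tilde\xi|<\eta^8,\qquad \|\tilde L\|\leq\eta^7/2,\qquad |R^{\pm1}|_{\rho_+}\leq e^{1/2}\big(1+\|L/\xi\|\big).$$
\end{itemize}
In both cases $|R^{\pm1}|_{\rho_+}\leq(2\eta)^{-1}$, $\|\tilde L\|\leq3$, and $\tilde L$ has eigenvalues $\pm\ri\tilde\xi$. Moreover,
\begin{equation}\label{divisors}
|\la k\ra|\geq\eta^8,\qquad|\la k\ra\pm2\tilde\xi|\geq\eta^8,\qquad 0<|k|\leq\tilde K.
\end{equation}
In the resonant case this follows from \eqref{gap} and $|2\tilde\xi|<\eta^8$.

\smallskip
\noindent{\bf Step 2.} {\it Truncation.} We have $(L+F)^R=\tilde L+\tilde F$, where $\tilde F=R^{-1}FR$ and $|\tilde F|_{\rho_+}\leq\eta^{58}$. In the resonant case, conjugation by $R$ shifts frequencies only by $0$ or $\pm n$. So in both cases $\tilde F$ is a map $\T^d\to\slr$. Write
$$\tilde F=M+G+T,$$
where $M$ is the mean, $G$ contains the frequencies $0<|k|\leq\tilde K$, and $T$ contains the rest. Then $\|M\|\leq\eta^{58}$ and $|G|_{\rho_+}\leq\eta^{58}$. Only the frequencies $|k|>K$ of $F$ contribute to $T$. Since $\rho-\rho_+\geq K^{-1/4}\rho\geq K^{-11/12}$, we obtain
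\begin{equation}\label{tail}
|T|_{\rho_+}\leq\eta^{-2}e^{-(\rho-\rho_+)K}|F|_\rho\leq\exp(-K^{1/12})\leq\eta^{92}.
\end{equation}

\smallskip
\noindent{\bf Step 3.} {\it Newton step.} Consider the derivation $\nabla=\partial_\om-[\tilde L,\,\cdot\,]$. On the $k$-th Fourier coefficient of a traceless function, it acts as the operator $\ri\la k\ra-{\rm ad}\,\tilde L$ on ${\rm sl}(2,\C)$. The eigenvalues of ${\rm ad}\,\tilde L$ are $0$ and $\pm2\ri\tilde\xi$.

Take a basis, orthonormal for the Hilbert--Schmidt product, in which ${\rm ad}\,\tilde L$ is triangular. For $0<|k|\leq\tilde K$, the operator above is then a triangular $3\times3$ matrix. Its diagonal entries have modulus at least $\eta^8$ by \eqref{divisors}, and its other entries have modulus at most $2\|\tilde L\|\leq6$. So its inverse has norm at most $C\eta^{-24}$. Hence there is a unique traceless trigonometric polynomial $Y$, with frequencies $0<|k|\leq\tilde K$, such that $\nabla Y=G$. It is real by uniqueness, and
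$$|Y|_{\rho_+}\leq C\eta^{58-24}=C\eta^{34}.$$

Put $Z=Re^Y$ and $L_+=\tilde L+M$. Then
$$(L+F)^Z=\tilde L+e^{-Y}\tilde Fe^Y-e^{-Y}\nabla e^Y=L_++F_+,$$
where
$$F_+=T+\big(e^{-Y}\tilde Fe^Y-\tilde F\big)-\big(e^{-Y}\nabla e^Y-G\big).$$
This map is defined on $\T^d$, and it is $\slr$-valued because $Z$ is $\SL$-valued. By Leibniz's rule, $|\nabla(Y^m)|_{\rho_+}\leq m|Y|_{\rho_+}^{m-1}|G|_{\rho_+}$. Expanding the exponentials, we see that each of the two brackets has norm at most $C|Y|_{\rho_+}|\tilde F|_{\rho_+}\leq C\eta^{92}$. Together with \eqref{tail}, this gives
$$|F_+|_{\rho_+}\leq C\eta^{92}\leq\eta^{90}.$$

Finally, $|e^Y-I|_{\rho_+}\leq\eta$ and $\|L_+-\tilde L\|\leq\eta^{58}$. With the bounds of Step 1, these give $|Z|_{\rho_+}\leq\eta^{-1}$, as well as (N) in the non-resonant case and (R) in the resonant case. \qed

\end{document}
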